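\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{stmt}[1]
 {\par\medskip\noindent{\bf #1}\quad\itshape\ignorespaces}{\par\medskip}
\newenvironment{pf}[1][Proof]
 {\par{\it #1.}\ \ignorespaces}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
\LARGE\bf A Short Proof of Rigidity for the Shortest\\
Closed Geodesic in Positive Curvature
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification.} 53C20, 53C22.}
\footnotetext{{\it Key words and phrases.} Closed geodesic, lower curvature
bound, rigidity, geodesic polygon, second variation.}}

\begin{abstract}
Using geodesic polygons whose first side lies on a prescribed geodesic, we
give a short proof that a complete manifold with sectional curvature at least
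$k^2>0$ and no closed geodesic shorter than $2\pi/k$ is a round sphere.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth, connected, complete Riemannian manifold of
dimension $d\ge2$ with sectional curvature $K$, and $S^d_k$ is the round
sphere of radius $1/k$, where $k>0$. When $K\ge k^2$, classical Morse theory
produces a closed geodesic of length at most $2\pi/k$. This note gives a short
proof of the following description of the case of equality, which goes back to
preprints of Itokawa and Kobayashi [IK].

\begin{stmt}{Main Theorem.}
Suppose that $K\ge k^2$ and that no closed geodesic of $M$ is shorter than
$2\pi/k$. Then $M$ is isometric to $S^d_k$.
\end{stmt}

Closed geodesics are nonconstant and may intersect themselves. Neither an
upper curvature bound nor a topological condition is imposed.

Two special cases have long been known. For surfaces, one combines the next
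result with the theorem of Calabi and Cao [CC] that a shortest closed geodesic
on a positively curved $2$-sphere is simple.

\begin{stmt}{Theorem A {\rm ({\it Toponogov} [T])}.}
A Riemannian $2$-sphere with $K\ge k^2$ which carries a simple closed geodesic
of length $2\pi/k$ is isometric to $S^2_k$.
\end{stmt}

The pinched case was treated by Tsukamoto [Ts], by Sugimoto [Su], and by
Ballmann, Thorbergsson and Ziller; see [R (\S1)].

\begin{stmt}{Theorem B.}
A Riemannian sphere with $k^2\le K\le4k^2$ which carries a closed geodesic of
length $2\pi/k$ has constant curvature.
\end{stmt}

A proof of the general case was published by Rademacher, who derives it from a
stronger statement.

\begin{stmt}{Theorem C {\rm ({\it Rademacher} [R])}.}
Let $M$ be simply connected with $K\ge k^2$. Consider either the free loop
space modulo the point curves or the space of loops at one point. If a nonzero
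homology class of the lowest positive degree has minimax length $2\pi/k$, then
$M$ is isometric to $S^d_k$.
\end{stmt}

The difficulty is that the geodesics which occur at length $2\pi/k$ are
degenerate critical points of the energy. Both [IK] and [R] therefore go beyond
the Hessian. They build explicit families of curves by cutting corners and
estimate their lengths by Berger's version of the Rauch comparison theorem. In
[IK] this is combined with the Gromoll--Meyer splitting lemma and a continuity
argument which shows that all geodesics through some point are closed. In [R]
it is combined with the equality case of Berger's theorem, a study of relative
homology classes, and a deformation of nonminimizing geodesics of length
$\pi/k$.

None of these steps is needed here, because we change the variational problem
so that the Hessian suffices. Fix a unit vector $w\in T_pM$, and carry out the
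minimax among geodesic $n$-gons at $p$ {\it whose first side is tangent to the
line $\R w$}. Two substitutions in the second variation formula give, as
$n\to\infty$, a unit vector $u\in T_pM$ with
\[
 \Ric(u,u)=(d-1)k^2,\qquad \langle u,w\rangle\ne0 .
\]
The null vectors of the semidefinite form
$\Ric-(d-1)k^2\langle\,,\rangle$ make up a linear subspace of $T_pM$. Since
$w$ is arbitrary, this subspace is everything, and so $K\equiv k^2$.

The new ingredients are the constraint on the first side and the resulting
estimate for $\langle u,w\rangle$. The minimax is that of Birkhoff [B] and
Lyusternik and Fet [LF], in the finite-dimensional form of [Mi]. Cutting a
geodesic in two, so that one part uses up the index and the other detects the
curvature, is the device of [IK (Lemma 3)]. Letting an end point slide along a
totally geodesic submanifold is familiar from Frankel [Fr]. We use no result of
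[IK] or [R], and neither Theorem A nor Theorem B. Since the argument is applied
at every point of $M$, it does not recover the one-point version of Theorem C.

\section{Preliminaries}

We write $\Lambda$ for the space of continuous loops $[0,1]\to M$ with the
compact-open topology, $\Omega_p$ for the subspace of loops starting at $p$,
and we identify $M$ with the constant loops. The {\it energy} of a piecewise
smooth loop is $E(\gamma)=\int_0^1|\gamma'|^2$. The {\it index} of a critical
point, degenerate or not, is the largest dimension of a subspace on which the
Hessian is negative definite.

We recall the approximation of loops by polygons; see [Mi (\S16)]. Let $M$ be
compact with injectivity radius $\rho$. Fix $b>0$ and an integer $n\ge3$ with
$b/n<\rho^2$. Let $Q_n$ be the open set of all
$(x_0,\dots,x_{n-1})\in M^n$ such that
\[
 E:=n\sum_{i=0}^{n-1}\dist(x_i,x_{i+1})^2<b \qquad (x_n:=x_0).
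\]
Consecutive vertices are less than $\rho$ apart. We may thus identify a point
of $Q_n$ with the loop which runs along the minimizing segment from $x_i$ to
$x_{i+1}$ at constant speed during $[i/n,(i+1)/n]$, and then $E$ is its energy.
The function $E:Q_n\to[0,b)$ is smooth and proper. Its derivative with respect
to $x_i$ vanishes exactly when the incoming and outgoing velocities at $x_i$
agree. Hence its positive critical values are squares of lengths of closed
geodesics.

A piecewise smooth loop $\gamma$ with $E(\gamma)<b$ has an {\it inscribed
polygon} in $Q_n$, with vertices $\gamma(i/n)$ and energy at most $E(\gamma)$.
Replacing a growing initial part of each of the $n$ arcs by a minimizing
segment deforms $\gamma$ into this polygon, continuously in $\gamma$ and with
$\gamma(0)$ fixed.

The only fact that we need about degenerate critical points is the following.

\begin{stmt}{Theorem D {\rm ([Mi (Corollary 6.8 and Lemma 22.4)])}.}
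Let $F$ be a bounded smooth function on a finite-dimensional manifold, and let
$C$ be a compact set in which all critical points of $F$ have index $\ge d$.
Then $F$ can be uniformly approximated by Morse functions whose critical points
in $C$ all have index $\ge d$.
\end{stmt}

\section{Proof of the Main Theorem}

After scaling, $k=1$. For the rest of the paper, then, $K\ge1$ and no closed
geodesic is shorter than $2\pi$. By the Bonnet--Myers theorem, the universal
cover of $M$ is compact and has diameter at most $\pi$. It follows that $M$ is
compact and simply connected, for otherwise a shortest noncontractible loop
would be a closed geodesic of length at most $\pi$.

Fix $p\in M$ and a unit vector $w\in T_pM$, and put $\sigma(t):=\exp_p(tw)$.
Define
\[
 P_n:=\{(x_0,\dots,x_{n-1})\in Q_n\,;\ x_0=p,\ x_1=\sigma(t)
 \mbox{ for some } t\in(-\rho,\rho)\}.
\]
This is a submanifold of $Q_n$ without boundary, parametrized by
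$(t,x_2,\dots,x_{n-1})$. It is closed in $Q_n$, so $E:P_n\to[0,b)$ is proper.
The usual minimax argument, which we postpone to \S4, gives

\begin{stmt}{Lemma 1.}
There is a $b>4\pi^2$ such that, for all large $n$, the function $E|_{P_n}$ has
a critical point of energy $\ge4\pi^2$ and index $\le d-1$.
\end{stmt}

From this we shall deduce

\begin{stmt}{Lemma 2.}
There is a unit vector $u\in T_pM$ with $\Ric(u,u)=d-1$ and
$\langle u,w\rangle^2\ge1/3$.
\end{stmt}

Let $\gamma$ be a critical point as in Lemma 1. We suppress its dependence on
$n$ in the notation. Since $x_2,\dots,x_{n-1}$ are free, the velocity of
$\gamma$ does not jump at these vertices, so all sides but the first have the
same length $h$. The equation $\partial E/\partial t=0$ reads
\begin{equation}
 t=\langle\sigma'(t),\exp_{x_1}^{-1}x_2\rangle .
\end{equation}
In particular $h>0$, as $h=0$ would give $t=0$ and $E(\gamma)=0$. The last
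$n-1$ sides therefore form one geodesic from $\sigma(t)$ to $p$, of length
$\ell=(n-1)h$. Let $c:[0,\ell]\to M$ be this geodesic with unit speed, and let
$\theta\in[0,\pi]$ be the angle between $c'(0)$ and $\sigma'(t)$. Put
\[
 \delta:=h\left(1-\tfrac12\sin^2\theta\right)+h^2>0,\qquad m:=\pi-\delta .
\]

\begin{stmt}{Lemma 3.}
We have $\ell-m>\pi$. Moreover $h$, $t$ and $\delta$ tend to $0$ as
$n\to\infty$.
\end{stmt}

\begin{pf}
By (1), $t=h\cos\theta$. Hence
\[
 4\pi^2\le E(\gamma)=n\bigl(t^2+(n-1)h^2\bigr)=h^2\,n(n-\sin^2\theta)
 \le h^2\left(n-\tfrac12\sin^2\theta\right)^2 .
\]
Taking square roots gives
$2\pi\le\ell+h(1-\frac12\sin^2\theta)<\ell+\delta$, which is the first claim.
The second follows from $n(n-1)h^2\le E(\gamma)<b$.
\end{pf}

From now on $n$ is so large that $\delta<\pi/2$. Let $\mathcal V$ be the space
of continuous, piecewise smooth vector fields $V$ along $c$ with
$V(0)\in\R\sigma'(t)$ and $V(\ell)=0$. On it we consider the quadratic form
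\[
 H(V):=\frac{|V(0)|^2}{h}
 +\int_0^\ell\bigl(|V'|^2-\langle R(V,c')c',V\rangle\bigr)\,ds .
\]

\begin{stmt}{Lemma 4.}
If $V\in\mathcal V$ vanishes on $[m,\ell]$, then $H(V)\ge0$.
\end{stmt}

\begin{pf}
We first show that $H$ has index at most $d-1$. Let $V\in\mathcal V$ with
$V(0)=\tau\sigma'(t)$, and set $c_r(s):=\exp_{c(s)}(rV(s))$ for small $r$.
Since $\sigma$ is a geodesic, $c_r(0)=\sigma(t+r\tau)$. Consider the loop which
follows $\sigma$ from $p$ to this point during $[0,1/n]$ and then follows $c_r$
during $[1/n,1]$, both affinely reparametrized. Its energy is
\[
 n(t+r\tau)^2+nh\int_0^\ell|c_r'(s)|^2\,ds .
\]
The curves $r\mapsto c_r(s)$ have zero acceleration, so the second variation
formula has no boundary terms, and the second derivative of this energy at
$r=0$ is $2nh\,H(V)$. The inscribed polygons of these loops form a smooth curve
in $P_n$ through $\gamma$. Its velocity $\widehat V$ consists of the values of
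$V$ at the vertices, and so is linear in $V$. Inscribing does not increase the
energy and changes nothing at $r=0$. Hence
\[
 \operatorname{Hess}_\gamma(E|_{P_n})(\widehat V,\widehat V)\le2nh\,H(V).
\]
Thus $V\mapsto\widehat V$ maps a subspace on which $H$ is negative definite
injectively to one on which the Hessian is negative definite. Such a subspace
has dimension at most $d-1$.

Now take the fields which vanish on $[0,m]$ and equal
\[
 \sin\Bigl(\pi\,\frac{s-m}{\ell-m}\Bigr)X(s)
\]
on $[m,\ell]$, with $X$ parallel and normal to $c$. Since $K\ge1$ and
$\ell-m>\pi$, they form a $(d-1)$-dimensional space on which $H$ is negative
definite. A field $V$ vanishing on $[m,\ell]$ is $H$-orthogonal to this space.
So $H(V)<0$ would make the index of $H$ at least $d$.
\end{pf}

\begin{pf}[Proof of Lemma 2]
We apply Lemma 4 twice, to fields on $[0,m]$ extended by zero.

First write $\sigma'(t)=\cos\theta\,c'(0)+\sin\theta\,X(0)$, with $X$ a
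parallel unit normal field along $c$, and take
\[
 V(s)=\cos\theta\,\Bigl(1-\frac sm\Bigr)c'(s)
 +\sin\theta\,\frac{\sin(m-s)}{\sin m}\,X(s).
\]
Then $V(0)=\sigma'(t)$ and $V(m)=0$. Using $K\ge1$ and
$\int_0^m(\cos^2s-\sin^2s)\,ds=\sin m\cos m$, we get
\[
 0\le H(V)\le\frac1h+\frac{\cos^2\theta}{m}+\sin^2\theta\,\cot m .
\]
Since $\cot m=-\cot\delta$, multiplication by $\delta$ gives
\begin{equation}
 (\delta\cot\delta)\sin^2\theta\le1-\tfrac12\sin^2\theta+h+\frac\delta m .
\end{equation}

Next take $V=\sin(\pi s/m)X_i$, where $X_1,\dots,X_{d-1}$ are parallel,
orthonormal and normal to $c$. Summing the inequalities $H(V)\ge0$ over $i$
gives
\begin{equation}
 \int_0^m\sin^2\frac{\pi s}{m}\,
 \Bigl(\Ric(c',c')-(d-1)\frac{\pi^2}{m^2}\Bigr)\,ds\le0 .
\end{equation}

Let $n\to\infty$. By Lemma 3, $m\to\pi$ and $\sigma'(t)\to w$. Along a
subsequence, $c'(0)$ converges to a unit vector $u\in T_pM$, and $\theta$
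converges to the angle $\theta_\infty$ between $u$ and $w$. In the limit (2)
becomes $\sin^2\theta_\infty\le1-\frac12\sin^2\theta_\infty$, that is,
$\langle u,w\rangle^2\ge1/3$. With $c_u(s):=\exp_p(su)$, the limit of (3) is
\[
 \int_0^\pi\sin^2s\,\bigl(\Ric(c_u',c_u')-(d-1)\bigr)\,ds\le0 .
\]
The integrand is continuous and nonnegative. Hence $\Ric(c_u',c_u')=d-1$ on
$(0,\pi)$, and by continuity at $s=0$.
\end{pf}

\begin{pf}[Proof of the Main Theorem]
The form $\Ric-(d-1)\langle\,,\rangle$ on $T_pM$ is positive semidefinite, so
its null vectors form a linear subspace $Z$. Lemma 2 holds for every unit
vector $w$, and it shows that $w$ is not orthogonal to $Z$. Therefore
$Z=T_pM$. For any orthonormal basis $e_1,\dots,e_d$ of $T_pM$ we now have
$\sum_{i=2}^dK(e_1\wedge e_i)=d-1$, and each term is at least $1$. So every
sectional curvature at $p$ equals $1$. As $p$ was arbitrary, $M$ is a complete,
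simply connected manifold of constant curvature $1$, and hence is isometric
to $S^d_1$.
\end{pf}

\section{Proof of Lemma 1}

We begin with the argument of Birkhoff, Lyusternik and Fet, in the form that we
need.

\begin{stmt}{Lemma 5.}
Let $j\ge1$. A continuous map $g:S^j\to P_n$ with $E\circ g<4\pi^2$ is
null-homotopic in $\Omega_p$.
\end{stmt}

\begin{pf}
By hypothesis, $E$ has no critical value in $(0,4\pi^2)$ on $Q_n$. Its negative
gradient flow on $Q_n$ therefore carries $g$ to a family of loops shorter than
$\rho$, and these shrink radially to their initial points. So $g$ is homotopic
in $\Lambda$ to a map $g_1:S^j\to M\subset\Lambda$. Following the initial
points of the loops during this homotopy shows that $g_1$ is homotopic in $M$
to the constant map $p$. Hence $g$ is null-homotopic in $\Lambda$. The
fibration $\Lambda\to M$, $\gamma\mapsto\gamma(0)$, has the connected fiber
$\Omega_p$, and the constant loops form a section. Thus
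$\pi_j(\Omega_p)\to\pi_j(\Lambda)$ is injective, and the lemma follows.
\end{pf}

Since $M$ is compact and simply connected, $H_d(M;\mathbf Z)\ne0$. By the
Hurewicz theorem, $\pi_j(\Omega_p)\cong\pi_{j+1}(M)\ne0$ for some $j$ with
$1\le j\le d-1$. Choose $f:S^j\to\Omega_p$ which is not null-homotopic. After
reparametrizing and smoothing, we may assume that $f(z)(s)$ is smooth in
$(z,s)$ and equals $p$ for $s\le1/2$. Fix numbers $a$ and $b$ with
\[
 \max\{4\pi^2,\ \max(E\circ f)\}<a<b ,
\]
and let $n\ge3$ satisfy $b/n<\rho^2$. The polygons inscribed in the loops
$f(z)$ have $x_0=x_1=p$, so they lie in $P_n$. They define a map
$f_n:S^j\to P_n$ with $E\circ f_n<a$ which is homotopic to $f$ in $\Omega_p$.

Suppose that all critical points of $E|_{P_n}$ of index $\le d-1$ have energy
$<4\pi^2$. They form a closed set, since the index is lower semicontinuous, and
this set is compact, since $E$ is proper. For a small $\eta>0$ with
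$a+2\eta<b$, none of them lies in the compact set
\[
 C:=\{\gamma\in P_n\,;\ 4\pi^2-2\eta\le E(\gamma)\le a+2\eta\}.
\]
Theorem D gives a Morse function $G$ on $P_n$ with $\sup|G-E|<\eta$ whose
critical points in $C$ have index $\ge d$. By adding a small constant to $G$,
we may also arrange that $4\pi^2-\eta$ and $a+\eta$ are regular values.

The set $\{G\le a+\eta\}$ is compact and contains the image of $f_n$. The
critical points of $G$ with values in $[4\pi^2-\eta,a+\eta]$ lie in $C$. By
[Mi (\S3)], the set $\{G\le a+\eta\}$ is therefore obtained, up to homotopy,
from $\{G\le4\pi^2-\eta\}$ by attaching cells of dimension $\ge d$. Since
$j<d$, the map $f_n$ can be deformed within $P_n$ into
\[
 \{G\le4\pi^2-\eta\}\subset\{E<4\pi^2\}.
\]
By Lemma 5, $f$ is then null-homotopic in $\Omega_p$, contrary to its choice.
Lemma 1 follows, and with it the Main Theorem. \hfill$\Box$

\end{document}
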